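\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Structure theorem for length surfaces]{STRUCTURE THEOREM FOR SURFACES WITH ARBITRARY LENGTH METRICS, AND A SHARP COUNT OF HALFPLANES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every pants decomposition of every complete length surface, orientable or not, can be straightened into generalized Y-pieces, M\"obius pieces and generalized funnels, leaving uncovered only halfplanes with minimizing border. For Riemannian metrics we show that these halfplanes are canonical, we determine which families of them occur, and we prove that their number is at most $\liminf \Area B(p,r)/r^2$. This bound is sharp on every surface of infinite type.

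\noindent\textit{Key words and phrases:} Pants decomposition; length surface; halfplane; area growth.
\end{abstract}

\maketitle

\section{Introduction.}

A closed orientable surface of genus at least two can be cut into three-holed spheres, and if it carries a hyperbolic metric the cuts can be made along closed geodesics. On a surface of infinite type these geodesics may accumulate on an open geodesic and leave a halfplane uncovered \cite{Ba}. \'Alvarez and Rodr\'{\i}guez showed that this is the only new phenomenon. (Definitions are collected in Section 2.)

\begin{theorem}[{\cite[Theorem 1.2]{AR}}]
A complete orientable surface of curvature $-1$, other than the punctured disk, splits into generalized Y-pieces, funnels and halfplanes with pairwise disjoint interiors.
\end{theorem}

Portilla, Rodr\'{\i}guez and Tour\'{\i}s removed the curvature hypothesis. In their theorem the Y-pieces and funnels are bounded by minimizing closed geodesics, and a halfplane is any simply connected surface bounded by one open simple geodesic.

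\begin{theorem}[{\cite[Theorem 4.3]{PRT}}]\label{t:PRT}
A complete orientable Riemannian surface which is not homeomorphic to a sphere, a plane, an annulus or a torus splits into generalized Y-pieces, generalized funnels and halfplanes with pairwise disjoint interiors.
\end{theorem}

The later refinements that we know of concern constant curvature. Alessandrini, Liu, Papadopoulos, Su and Sun \cite[Theorem 4.5]{ALPSS} straightened an arbitrary pants decomposition of a Nielsen-convex hyperbolic surface. Basmajian and \v{S}ari\'c \cite[Sections 3 and 4]{BS} did so in the presence of halfplanes, which they described by means of the convex core, and they gave flute surfaces with any number of halfplanes in one end. Baik and Kim \cite{BK} treated hyperbolic orbifolds.

In this paper we improve Theorem \ref{t:PRT} in four ways.

\begin{enumerate}
\item Neither smoothness nor orientability is needed, and the pants decomposition can be prescribed. Theorem \ref{t:main} applies to \emph{every} pants decomposition and \emph{every} complete length metric. The halfplanes it produces are \emph{straight}: their borders minimize distance in the universal cover.

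\item For Riemannian metrics the halfplanes do not depend on any choice. They are exactly the maximal embedded straight halfplanes that tend to noncollared ends (Theorem \ref{t:riem}).

\item The number $N$ of halfplanes of a Riemannian surface satisfies
$$
N\le \liminf_{r\to\infty}\frac{\Area B(p,r)}{r^2}.
$$
For length metrics the same holds with a factor $4/\pi$ on the right (Theorem \ref{t:area}). So halfplanes are never needed when area growth is subquadratic.

\item Every countable family of Riemannian straight halfplanes occurs, in arbitrarily prescribed noncollared ends of any surface (Theorem \ref{t:real}). Moreover, equality holds in (3) for suitable metrics, for each finite $N$ and on each surface of infinite type (Corollary \ref{c:sharp}). In particular the Euclidean halfplane, with area growth $\pi r^2/2$, is not extremal.
\end{enumerate}

For singular metrics, shortest curves may touch themselves and each other, for instance at a cone point of large angle. The blocks in (1) must therefore be allowed to be pinched along their borders. For orientable Riemannian surfaces they are the blocks of Theorem \ref{t:PRT}. We claim uniqueness and sharpness only for Riemannian metrics.

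The idea of obtaining halfplanes from limits of closed geodesics comes from \cite{Ba,AR,PRT}. We carry it out in the universal cover, as \cite{BS} does, with the dual tree of the decomposition in place of the limit set. Lemmas \ref{l:line} and \ref{l:riem} adapt classical results of Morse and Hedlund \cite{Mo,He} and of Freedman, Hass and Scott \cite{FHS}; see also \cite[Section 3]{PRT}. Lemma \ref{l:area} uses the method of Besicovitch \cite{Be}.

Section 2 contains the definitions and two quoted theorems, Section 3 the lemmas on closed curves and on area, and Section 4 the main results.

\smallskip
\noindent{\bf Notations.} We write $L(\g)$ for the length of a closed curve, $[\g]$ for its free homotopy class and $L([\g])$ for the infimum of the lengths in that class. $\Area$ is the two-dimensional Hausdorff measure, normalized to agree with Riemannian area.

\section{Background in length surfaces.}

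Surfaces are connected and second countable, and have no border unless we call them bordered. A \emph{length surface} is a surface with a length metric inducing its topology. Riemannian metrics are $C^\infty$. In a complete length surface closed balls are compact and any two points are joined by a shortest path. Curves of bounded length meeting a compact set subconverge, and length is lower semicontinuous \cite[Chapter 2]{BBI}.

Convergence of closed curves means uniform convergence after reparametrization. If $\beta_k\to\g$, then for large $k$ there are homotopies from $\beta_k$ to $\g$ whose tracks have diameters tending uniformly to $0$.

A surface is \emph{exceptional} if it is homeomorphic to the sphere, the projective plane, the plane, the open annulus, the open M\"obius band, the torus or the Klein bottle. These surfaces contain no $\pi_1$-injective pair of pants. From now on $S$ is a complete nonexceptional length surface, $\pi:X\to S$ is its universal cover with the lifted length metric, and $\Gamma$ is the deck group. The space $X$ is complete and homeomorphic to the plane.

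\begin{definition}
An essential closed curve $\g$ is \emph{minimizing} if $L(\g)=L([\g])$. An end is \emph{collared} if it has a neighborhood homeomorphic to $\SS^1\times(0,\infty)$. A collared end is a \emph{generalized puncture} if the class of $\SS^1\times\{1\}$ contains no minimizing curve. A closed noncompact set \emph{tends to} an end if each neighborhood of the end contains all of it outside a compact set.
\end{definition}

\begin{definition}
A \emph{pants decomposition} is a locally finite family $\cC$ of disjoint two-sided simple closed curves that cuts $S$ into \emph{pieces}, each of which is a compact pair of pants, a compact M\"obius band or a \emph{cylinder} $\SS^1\times[0,\infty)$. A \emph{reduced decomposition} is obtained from $\cC$ by deleting some (possibly none) of the curves that bound cylinders. Its pieces are M\"obius bands, cylinders, and pairs of pants with up to three border circles removed. We use the same letter for a piece and for its image in $S$.
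\end{definition}

Every nonexceptional surface has a pants decomposition (compare \cite[Theorem 1.1]{AR}). In finite type this follows from the classification of compact surfaces. In infinite type, take an exhaustion by compact bordered surfaces $K_n\subset\inte K_{n+1}$, with $\chi(K_1)<0$, such that no component of $S\setminus K_n$ is relatively compact. Each component of $K_{n+1}\setminus\inte K_n$ is an annulus or has $\chi<0$. Cut the latter components, and $K_1$, into pants and M\"obius bands. A finite chain of annuli is absorbed by an adjacent pair of pants, and an infinite chain is a cylinder.

\begin{definition}
A \emph{line} is an isometrically embedded copy of $\RR$. A \emph{straight halfplane} is a complete bordered length surface, homeomorphic to $\RR\times[0,\infty)$, whose border is a line.

A line in $X$ has two open \emph{sides}. The closure $P$ of either side is a straight halfplane for the distance of $X$, since a shortest path leaving $P$ can be rerouted along the line. If $\pi|_P$ is proper and is injective on $\inte P$, we call $\pi(P)$ a \emph{straight halfplane in $S$}. It is \emph{embedded} if $\pi|_P$ is injective.
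\end{definition}

\begin{definition}\label{d:block}
A finite family of closed curves is \emph{noncrossing} if it is a limit of families of pairwise disjoint simple closed curves. A \emph{straightening} of a reduced decomposition $\cD$ is a family of minimizing curves $\g_c\in[c]$, $c\in\cD$, whose finite subfamilies are noncrossing. For a piece $W$, let $\p_W$ be the union of the $\g_c$ over the border curves $c$ of $W$.

Closed sets $W^*$, one for each piece $W$, are \emph{blocks} of the straightening if there are homeomorphisms $\phi_k$ of $S$, each isotopic to the identity with compact support, such that $\phi_k(c)\to\g_c$ for every $c$ and $\phi_k(W)\to W^*$ in Hausdorff distance for every $W$. We call $W^*$ a \emph{M\"obius piece} if $W$ is a M\"obius band, and a \emph{generalized funnel} if $W$ is a cylinder. In the remaining case it is a \emph{generalized Y-piece}, provided that the ends of $W$ are generalized punctures.
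\end{definition}

We use the following two theorems.

\begin{theorem}[{Baer, Epstein \cite[Theorem 2.1 and Appendix]{Ep}}]\label{t:epstein}
Two freely homotopic, essential, two-sided simple closed curves in a surface are related by a compactly supported ambient isotopy.
\end{theorem}

\begin{theorem}[Hopf \cite{Ho}]\label{t:hopf}
If a compact connected subset of $\RR^2$ contains two points differing by $(n,0)$, where $n$ is a positive integer, then it contains two points differing by $(1,0)$.
\end{theorem}

We also use two elementary facts. The first is the invariance of the mod $2$ intersection number with an arc. The second follows from uniqueness of geodesics and the fact that a shortest path has no corner.

\begin{itemize}
\item[(S)] If two properly embedded copies of $\RR$ in $X$ are joined by a homotopy with uniformly bounded tracks, then they separate the same pairs of points outside the image of the homotopy.
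\item[(R)] If $X$ is Riemannian, two distinct lines are disjoint or meet at exactly one point, where they cross.
\end{itemize}

\section{Technical results.}

Fix a pants decomposition $\cC$ and a reduced decomposition $\cD\subset\cC$. Each curve of $\cC$ borders a pair of pants, since $S$ is not exceptional. Border circles are $\pi_1$-injective in the pieces, so curves and pieces are $\pi_1$-injective in $S$.

The lifts of the curves of $\cD$ are the edges of a tree $T$, whose vertices are the lifts of the pieces. We regard an edge $e$ also as a subset of $X$. Its stabilizer is infinite cyclic, with an orientation-preserving generator $\tau_e$. A vertex over a cylinder has one edge. A vertex over a M\"obius band has two edges, which lie over the same curve and have the same stabilizer; we call them \emph{twins}.

\begin{lemma}\label{l:fix}
If a nontrivial element of $\Gamma$ fixes two distinct edges, then they are twins.
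\end{lemma}

\begin{proof}
The element fixes the path joining the two edges, hence two edges at each interior vertex of that path. Distinct border components of the universal cover of a pair of pants have stabilizers with trivial intersection, as one sees from a hyperbolic metric with geodesic border. So all the interior vertices lie over M\"obius bands. No two such vertices are adjacent, so there is just one.
\end{proof}

\begin{lemma}\label{l:isotopy}
Let $c_1,\dots,c_m\in\cD$ be distinct, and let $\beta_i\in[c_i]$ be pairwise disjoint simple closed curves. Then some compactly supported isotopy of $S$ takes each $c_i$ to $\beta_i$.
\end{lemma}

\begin{proof}
By induction we may assume $\beta_i=c_i$ for $i<m$. Let $e$ be a lift of $c_m$, and let $\Omega$ be the component of $X\setminus\pi^{-1}(c_1\cup\dots\cup c_{m-1})$ containing it. The curve $\beta_m$ has a lift on which $\tau_e$ acts as translation by one period. If this lift were outside $\Omega$, then $\tau_e$ would fix the unique edge in $\p\Omega$ separating it from $\Omega$, contrary to Lemma \ref{l:fix}. Since $\Omega$ is simply connected, $c_m$ and $\beta_m$ are homotopic in $\pi(\Omega)$. Apply Theorem \ref{t:epstein} in that surface.
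\end{proof}

\begin{lemma}\label{l:escape}
Let $c\in\cC$, and let $K_c$ be the union of the compact pieces of $\cC$ adjacent to $c$. If a curve in $[c]$ misses $K_c$, then it lies in a cylinder bounded by $c$. In particular, if $c$ bounds no cylinder, then $[c]$ contains minimizing curves and they all lie in one compact set.
\end{lemma}

\begin{proof}
We use the tree of $\cC$. Let $e$ be an edge over $c$. The curve has a $\tau_e$-invariant lift, lying in a $\tau_e$-invariant component $\Omega$ of $X\setminus\pi^{-1}(K_c)$. The lifted pieces meeting $\Omega$ form a subtree. The element $\tau_e$ fixes its vertex $v$ nearest to $e$, and hence the path from $e$ to $v$. By Lemma \ref{l:fix}, $v$ is an endpoint of $e$ or of its twin. So $v$ lies over a piece adjacent to $c$ and not contained in $K_c$, that is, over a cylinder. The only neighbor of this cylinder is in $K_c$, so $\pi(\Omega)$ is the interior of the cylinder. The last assertion follows by compactness.
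\end{proof}

\begin{lemma}\label{l:line}
If $c\in\cC$ and $\g\in[c]$ is minimizing, then the lifts of $\g$ are lines.
\end{lemma}

\begin{proof}
Put $l=L(\g)$, and let $\tilde\g$ be a unit speed lift, with $\tilde\g(t+l)=\tau\tilde\g(t)$. Since $\tau$ preserves orientation, $X/\langle\tau\rangle$ is an annulus. We may thus identify $X$ topologically with $\RR^2$ and $\tau$ with translation by $(1,0)$. Every path from a point $y$ to $\tau^{\pm1}y$ has length at least $l$.

We claim that if a path $\sigma$ from $x$ to $\tau^nx$ has length less than $kl$, then $|n|<k$. For $k=0$ there is nothing to prove. Let $k\ge1$ and $n\ne0$. Theorem \ref{t:hopf} gives $s<t$ with $\sigma(t)=\tau^{\pm1}\sigma(s)$. Delete $\sigma|_{[s,t]}$ and apply $\tau^{\mp1}$ to the part after it. We obtain a path from $x$ to $\tau^{n\mp1}x$ of length less than $(k-1)l$. By induction $|n\mp1|<k-1$, which proves the claim.

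Hence $d(\tilde\g(t),\tilde\g(t+nl))=nl$ for all $t$ and all $n\ge1$, and $\tilde\g$ is a line.
\end{proof}

\begin{lemma}\label{l:riem}
Let $S$ be Riemannian, and choose any minimizing curves $\g_c\in[c]$ for $c$ in a subset of $\cC$. They are pairwise disjoint. Each $\g_c$ is simple or runs twice around a one-sided simple closed geodesic, and in the second case $c$ bounds a M\"obius band. In particular, their finite subfamilies are noncrossing.
\end{lemma}

\begin{proof}
Lift homotopies from $c$ to $\g_c$. This assigns equivariantly to each edge $e$ over $c$ a line $A_e$, joined to $e$ by a homotopy with bounded tracks.

Let $e,e'$ be distinct and not twins. Then $d(y,e)\to\infty$ as $y$ tends to infinity along $e'$. Otherwise, for a fixed $x$, the points $\tau_e^{-j_n}\tau_{e'}^{i_n}x$ would stay bounded for some integers $i_n,j_n$ with $|i_n|\to\infty$. By proper discontinuity $\tau_e$ and $\tau_{e'}$ would have a common nontrivial power, contrary to Lemma \ref{l:fix}.

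Thus both ends of $A_{e'}$ go arbitrarily far from $e$, on the side of $e$ containing $e'$. By (S) they lie on the same side of $A_e$, and by (R) the two lines are disjoint. If $e,e'$ are twins, both lines are $\tau_e$-invariant, so by (R) they are disjoint or equal.

Therefore the images of the $\g_c$ are disjoint simple closed geodesics. The stabilizer of $A_e$ is either $\langle\tau_e\rangle$ or the group of an adjacent M\"obius vertex. This gives the two cases. In the second case $\g_c$ is the limit of the borders of its tubular neighborhoods.
\end{proof}

For a length metric we have to select the minimizing curves.

\begin{lemma}\label{l:finite}
Let $c_1,\dots,c_m\in\cC$ be distinct, and suppose that each $[c_i]$ contains a minimizing curve. Then there is a noncrossing family of minimizing curves $\g_i\in[c_i]$.
\end{lemma}

\begin{proof}
We first find minimizing curves that lie in a finite graph. Start with arbitrary ones and subdivide them into shortest paths $\sigma_1,\dots,\sigma_n$. Take these so short that each is homotopic, with fixed endpoints, to every other shortest path with the same endpoints.

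We modify $\sigma_2,\dots,\sigma_n$ in turn. Follow $\sigma_k$ until it first meets some $\sigma_j$ with $j<k$. Replace its portion from there to its last point on $\sigma_j$ by the corresponding subarc of $\sigma_j$. Discard the index $j$ and repeat from that last point. After at most $k-1$ steps we have a shortest path with the same endpoints, which meets $\sigma_1\cup\dots\cup\sigma_{k-1}$ in finitely many arcs and points. In the end we have minimizing curves $\alpha_i\in[c_i]$ that are closed edge paths in a finite embedded graph $G$.

By the Schoenflies theorem $G$ is tame, so we may give $S$ a smooth structure in which $G$ is piecewise smooth. Let $R$ be a compact regular neighborhood of $G$, made of a disk for each vertex and a band for each edge. Define $\rho:R\to G$ by collapsing each disk to its vertex and each band to its edge. We do this so that the arclength parameter $s$ of the edge pulls back to a smooth function on the band, which is constant across the band, monotone along it, and constant near its two ends. The map $\rho$ is homotopic to the inclusion and is a uniform limit of embeddings $R\to S$. The tensor $q$, equal to $ds^2$ on the bands and to $0$ on the disks, is smooth. The $q$-length of $\alpha_i$ is $L([c_i])$, and $L(\rho\circ\beta)$ is at most the $q$-length of $\beta$ for every smooth curve $\beta$ in $R$.

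Fix $M>\max_iL([c_i])$ and a compact neighborhood $R'\subset\inte R$ of $G$. There is a complete Riemannian metric $h$ on $S$ such that $h\ge q$ on $R$, the $h$-distance from $R'$ to $S\setminus R$ exceeds $M$, and every essential loop has $h$-length greater than $M$. Indeed, take smooth functions $\chi_a$ supported in a locally finite family of disks, with the sets $\{\chi_a=1\}$ covering $S$. Add $\sum d\chi_a^2$ to any complete metric and multiply by a large constant.

Let $\psi$ be a cutoff function supported in $R'$ and equal to $1$ on $G$, and put
$$
h_\e=(1-\psi)h+\psi(q+\e h).
$$
This metric is complete, and $h_\e\ge q$ on $R$. The $h_\e$-length of $\alpha_i$ tends to $L([c_i])$ as $\e\to0$. An essential loop of $h_\e$-length less than $M$ must meet $R'$, and so it stays in $\inte R$. Hence for small $\e$ there are $h_\e$-minimizing curves $\beta_i^\e\in[c_i]$, contained in $\inte R$.

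By Lemma \ref{l:riem} they form a noncrossing family. So do the curves $\rho\circ\beta_i^\e$, because $\rho$ is a limit of embeddings. These curves lie in $G$, belong to $[c_i]$, and have length at most $L([c_i])+o(1)$. A subsequential limit as $\e\to0$ is the required family.
\end{proof}

Put $\kappa=1$ for Riemannian metrics and $\kappa=\pi/4$ for general length metrics.

\begin{lemma}\label{l:area}
Let $P$ be a straight halfplane with border $\ell$, and let $x\in\ell$.
\begin{enumerate}
\item $\Area B_P(x,r)\ge\kappa r^2$ for every $r>0$.
\item Some $y\in P$ satisfies $d(y,x)=1$ and $d(y,\ell)\ge1/2$.
\item If $P$ is the universal cover of a cylinder whose border has length $l$, then the $r$-neighborhood of the border in that cylinder has area at least $\kappa lr$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a map $\Phi$ to $\RR^2$ has $1$-Lipschitz coordinates, then $\Area B\ge\kappa|\Phi(B)|$ for open sets $B$, where $|\cdot|$ is Lebesgue measure. In the Riemannian case this holds because the Jacobian is at most $1$. In general it holds because a set of diameter $\delta$ is mapped into a square of side $\delta$.

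Parametrize $\ell$ by arclength with $\ell(0)=x$. The Busemann function $f(y)=\lim_{t\to\infty}(t-d(y,\ell(t)))$ is $1$-Lipschitz and satisfies $f(\ell(t))=t$. So $\Phi=(f,d(\cdot,x))$ is a proper map from $P$ to the cone $\{(a,b):|a|\le b\}$, with $\Phi(\ell(t))=(t,|t|)$. On one-point compactifications it is a map of closed disks that restricts to a homeomorphism of their borders. Hence it is onto.

Thus $\Phi(B_P(x,r))$ is the triangle $\{|a|\le b<r\}$, of measure $r^2$. This proves (1). For (2), take $y$ with $\Phi(y)=(0,1)$; then $d(y,\ell(t))\ge\max\{|t|,|1-|t||\}\ge1/2$.

In (3), a generator $\tau$ of the deck group satisfies $f\circ\tau=f+l$. So $(f,d(\cdot,\ell))$ induces a proper map from the cylinder to $(\RR/l\ZZ)\times[0,\infty)$, which is a homeomorphism on the border. It is onto for the same reason, and the area inequality applies locally.
\end{proof}

\section{The main results.}

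\begin{prop}\label{p:blocks}
Every straightening of a reduced decomposition $\cD$ has blocks $W^*$ with the following properties.
\begin{enumerate}
\item $W^*$ contains $\p_W$ and coincides with $W$ outside a compact set. The set $W^*\setminus\p_W$ is open and misses all the other blocks.
\item $S$ is the union, with pairwise disjoint interiors, of the blocks and a locally finite family of straight halfplanes.
\end{enumerate}
\end{prop}

\begin{proof}
For an oriented edge $e$ of $T$, let $\bar e$ be its reverse, and let $V_e$ be the component of $X\setminus e$ into which it points.

\smallskip
\emph{Step 1: the lines and their sides.}
Exhaust $\cD$ by finite sets $\cD_k$. Choose pairwise disjoint simple closed curves $\beta_c^k\in[c]$, $c\in\cD_k$, such that $\beta_c^k\to\g_c$ for each $c$. Lemma \ref{l:isotopy} gives $\phi_k$ with $\phi_k(c)=\beta_c^k$ for $c\in\cD_k$. Lifting the isotopy gives a homeomorphism $\tilde\phi_k$ of $X$ that commutes with $\Gamma$.

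Fix $e$ over $c$. For large $k$, a homotopy with tracks of diameter less than $\delta_k\to0$ joins $\tilde\phi_k(e)$ to a lift of $\g_c$ on which $\tau_e^{\pm1}$ is translation by one period. There are at most two such lifts. Indeed, if $\tau\in\Gamma$ takes one to another, then $\tau\tau_e\tau^{-1}=\tau_e^{\pm1}$, so $\tau e$ is $e$ or its twin by Lemma \ref{l:fix}. Along a subsequence the lift is always the same, and it is a line $A_e$ by Lemma \ref{l:line}. By (S), along a further subsequence there is a side $U_e$ of $A_e$ such that
\begin{equation}\label{e:agree}
\tilde\phi_k(V_e)\text{ and }U_e\text{ coincide outside the $\delta_k$-neighborhood of }A_e .
\end{equation}
Let $U_{\bar e}$ be the other side. Do this for one edge over each curve, take a diagonal subsequence, and extend equivariantly. The numbers $\delta_k$ then depend only on $c$.

By \eqref{e:agree}, $V_e\cap V_{e'}=\varnothing$ implies $U_e\cap U_{e'}=\varnothing$. Applying this to $\bar e$ and using that $U_{e'}$ is open, we get
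\begin{equation}\label{e:nest}
V_{e'}\subset V_e\quad\Longrightarrow\quad U_{e'}\subset U_e .
\end{equation}

For a vertex $v$, and for an end $\xi$ of $T$ given by a ray of oriented edges $e_1,e_2,\dots$, put
$$
X_v=X\setminus\bigcup_{e\text{ leaving }v}U_e,\qquad P_\xi=\bigcap_n\overline{U_{e_n}} .
$$
These sets cover $X$. To see this, given $x$, start at any vertex and leave the current vertex along an edge $e$ with $x\in U_e$ whenever there is one. This walk never backtracks. Either it stops at a vertex $v$, and $x\in X_v$, or it defines an end $\xi$, and $x\in P_\xi$.

By \eqref{e:nest}, if $e$ points towards $v'$ or towards $\xi$, then $\overline{U_e}$ contains $X_{v'}$ or $P_\xi$, respectively. Two consequences follow. The set $X_v$ contains the lines $A_e$ of its edges, and meets the other sets of the cover only in those lines. The interior of $P_\xi$ misses all the other sets of the cover.

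\smallskip
\emph{Step 2: the blocks.}
For $v$ over $W$, put $W^*=\pi(X_v)$. By \eqref{e:agree}, $W^*$ and $\phi_k(W)$ coincide outside the $\delta_k$-neighborhood of $\p_W$, where $\delta_k$ is now the maximum over the border curves of $W$. Both sets come within $\delta_k$ of each point of $\p_W$, so their Hausdorff distance is at most $2\delta_k$.

The frontier of $\phi_k(W)$ lies in that neighborhood. Letting $k\to\infty$, we see that the frontier of $W^*$ lies in $\p_W\subset W^*$. So $W^*$ is closed and $W^*\setminus\p_W$ is open. The rest of (1) follows from Step 1 and from the compact support of $\phi_k$.

\smallskip
\emph{Step 3: a nonempty $P_\xi$ is the closure of a side of a line.}
Fix $o\in U_{\bar e_1}$. A path from $o$ to $P_\xi$ meets every $A_{e_n}$. So a subsequence of these lines, parametrized by arclength from points of that path, converges locally uniformly to a line $A$. By \eqref{e:nest}, $A\subset P_\xi$.

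The set $X\setminus P_\xi=\bigcup_nU_{\bar e_n}$ is connected, so it lies in the side $U$ of $A$ containing $o$. Conversely, join $o$ to any $x\in U$ by a path in $U$. Our lines can meet this compact path only for parameters in a fixed bounded interval. Hence the path misses $A_{e_n}$ for large $n$ in the subsequence, and $x\in U_{\bar e_n}$. Thus $P_\xi=X\setminus U$.

\smallskip
\emph{Step 4: the halfplanes in $S$.}
Suppose that $P_\xi\ne\varnothing$ and $\tau\in\Gamma$ fixes $\xi$. After replacing $\tau$ by its inverse if necessary, there is $m\ge0$ with $\tau e_n=e_{n+m}$ for all large $n$. Fix such an edge $e=e_n$. By Step 3, all the lines $\tau^jA_e$, $j\ge0$, meet one compact set. Since $A_e/\langle\tau_e\rangle$ is compact, proper discontinuity shows that the edges $\tau^je$ are finite in number. So $m=0$, and $\tau=1$ by Lemma \ref{l:fix}. Together with Step 1, this shows that $\pi$ is injective on $\inte P_\xi$.

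Only finitely many $P_\xi$ meet a given ball $B(x,r)$. Indeed, at most one contains it. Each of the others has a border point in the ball, so by Lemma \ref{l:area}(2) its interior contains an open ball of radius $1/2$ centered in $B(x,r+1)$. These small balls are disjoint, and $B(x,r+1)$ is relatively compact.

Since stabilizers are trivial, it follows that each $\pi|_{P_\xi}$ is proper, and that the sets $\pi(P_\xi)$, one for each orbit, form a locally finite family. Finally, distinct members of our cover of $S$ meet only in the projections of countably many lines. Their union has empty interior by Baire's theorem.
\end{proof}

We can now prove the structure theorem.

\begin{theorem}\label{t:main}
Let $S$ be a complete nonexceptional length surface, orientable or not, and let $\cC$ be any pants decomposition of $S$. Let $\cC'$ consist of the curves $c\in\cC$ such that $[c]$ contains a minimizing curve. Then $\cC'$ is a reduced decomposition and it has a straightening.

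For every straightening of $\cC'$, the surface $S$ is the union, with pairwise disjoint interiors, of generalized Y-pieces, M\"obius pieces and generalized funnels (one block for each piece of $\cC'$) and a locally finite family of straight halfplanes.
\end{theorem}

\begin{proof}
Let $\cD$ consist of those $c\in\cC'$ whose minimizing curves all lie in one compact set. By Lemma \ref{l:escape}, every $c\in\cC\setminus\cD$ bounds a cylinder $Z_c$. So $\cD$ and $\cC'$ are reduced decompositions, and the curves of $\cC\setminus\cC'$ surround generalized punctures.

Apply Lemma \ref{l:finite} to finite sets exhausting $\cD$, and take a diagonal limit. Limits of noncrossing families are noncrossing, so we obtain a straightening of $\cD$.

Now let $c\in\cC'\setminus\cD$, and let $W$ be the piece of $\cD$ containing $Z_c$. By Proposition \ref{p:blocks}(1), the part of $Z_c$ outside some compact set lies in $W^*\setminus\p_W$. This part therefore misses every $\g_{c'}$ with $c'\in\cD$. The minimizing curves in $[c]$ have a fixed length and are not confined to a compact set. By Lemma \ref{l:escape} one of them, $\g_c$, lies in that part of $\inte Z_c$. Its lift to the universal cover of $Z_c$ is a line, and the deck group is generated by translation through one period. So $\g_c$ is simple.

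The added curves are disjoint from one another and from the earlier ones. Hence we have a straightening of $\cC'$. The last assertion is Proposition \ref{p:blocks}.
\end{proof}

For Riemannian metrics no selection is needed, and the halfplanes have an intrinsic description.

\begin{theorem}\label{t:riem}
In Theorem \ref{t:main}, let $S$ be Riemannian.
\begin{enumerate}
\item Every choice of minimizing geodesics $\g_c\in[c]$, $c\in\cC'$, is a straightening. Each $W^*\setminus\p_W$ is the interior of a bordered surface homeomorphic to $W$, whose border circles run along the corresponding $\g_c$. The only exception is that a M\"obius piece may collapse to a one-sided simple closed geodesic.
\item The halfplanes are embedded, pairwise disjoint and disjoint from the blocks. They are exactly the maximal elements, under inclusion, among the embedded straight halfplanes in $S$ that tend to noncollared ends. In particular they depend neither on $\cC$ nor on the choice of the $\g_c$.
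\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first assertion is Lemma \ref{l:riem}. In Step 1 above, take $\beta_c^k=\g_c$ if $\g_c$ is simple. Otherwise take the border of a thin closed tubular neighborhood $N_c^k$ of $\g_c$.

The set $W^*\setminus\p_W$ is a union of components of $S\setminus\p_W$. For large $k$ it agrees with $\phi_k(W)$ outside thin tubular neighborhoods of the curves in $\p_W$. So it is empty if $\phi_k(W)=N_c^k$. Otherwise it is obtained from the open piece bounded by the $\beta_c^k$ by attaching the collars $N_c^k\setminus\g_c$. This proves (1).

(2) Along a ray of $T$, the lines $A_{e_n}$ and $A_{e_{n+2}}$ are distinct. Otherwise $\tau_{e_n}$ and $\tau_{e_{n+2}}$ would have a common nontrivial power, contrary to Lemma \ref{l:fix}. By Lemma \ref{l:riem} they are disjoint, so $P_\xi\subset\overline{U_{e_{n+2}}}\subset U_{e_n}$ for all $n$. Hence $P_\xi$ misses every $X_v$ and every other $P_{\xi'}$. This gives the first assertion.

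Next, every collared end has a neighborhood inside a block. Indeed, let $Z\cong\SS^1\times[0,\infty)$ be a closed neighborhood of the end. No pair of pants of $\cC$ lies in $Z$, by $\pi_1$-injectivity. So those meeting $Z$ meet $\p Z$, and they are finite in number. Thus a smaller neighborhood lies in one piece, and Proposition \ref{p:blocks}(1) applies. Consequently our halfplanes tend to noncollared ends.

Conversely, let $Q=\pi(P)$ be an embedded straight halfplane tending to a noncollared end. For each edge $e$ the set $P\cap A_e$ is compact, because $\pi|_P$ is proper. So both ends of $A_e$ lie outside $P$, and by (R) the line $A_e$ misses $P$. Thus $Q$ misses every $\g_c$.

If $Q$ met a block $W^*$, it would then lie in $W^*$, by connectedness. Since $W^*$ agrees with $W$ outside a compact set, $Q$ would tend to a collared end. Hence $Q$ lies in the union of our halfplanes. These are closed, disjoint and locally finite, so $Q$ lies in one of them. This proves (2).
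\end{proof}

We call these the \emph{canonical halfplanes} of the Riemannian surface $S$. In the orientable case there are no M\"obius pieces, and we recover Theorem \ref{t:PRT}.

\begin{theorem}\label{t:area}
In a decomposition given by Theorem \ref{t:main}, let $N$ be the number of halfplanes and $\Lambda$ the sum of the lengths of the borders of the generalized funnels. Then, for every $p\in S$,
$$
\kappa N\le\liminf_{r\to\infty}\frac{\Area B(p,r)}{r^2},
\qquad
\kappa\Lambda\le\liminf_{r\to\infty}\frac{\Area B(p,r)}{r},
$$
where $\kappa=1$ if $S$ is Riemannian and $\kappa=\pi/4$ in general. In particular, if $S$ has finite area, it is a union of generalized Y-pieces and M\"obius pieces alone.
\end{theorem}

\begin{proof}
Take $n$ of the halfplanes, and let $D$ be such that each has a border point in $B(p,D)$. The interiors of their lifts $P_\xi$ project injectively and locally isometrically onto disjoint sets, and lines have zero area. So Lemma \ref{l:area}(1) gives $\Area B(p,r)\ge\kappa n(r-D)^2$ for $r>D$. This proves the first inequality.

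If $v$ lies over a cylinder and $e$ is its edge, then $X_v$ is a straight halfplane and $X_v/\langle\tau_e\rangle$ is a cylinder. By Step 1 of Proposition \ref{p:blocks}, the interiors of these cylinders, one for each funnel, project injectively onto disjoint sets. The second inequality follows in the same way from Lemma \ref{l:area}(3).
\end{proof}

By Theorem \ref{t:riem}, the canonical halfplanes are straight, countable in number, and tend to noncollared ends. The next theorem shows that their isometry types and their ends are subject to no other restriction.

\begin{theorem}\label{t:real}
Let $\Sigma$ be a nonexceptional surface and $\e>0$. Let $J$ be a set of positive integers. For each $j\in J$ let $P_j$ be a Riemannian straight halfplane and $E_j$ a noncollared end of $\Sigma$, repetitions being allowed. Then $\Sigma$ has a complete Riemannian metric whose canonical halfplanes are indexed by $J$, the $j$-th being isometric to $P_j$ and tending to $E_j$. The complement of their union has area less than $\e$.
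\end{theorem}

\begin{proof}
\emph{Step 1: placing the halfplanes.}
Let $E$ be one of the given ends. It has a basis of nested closed connected neighborhoods, each bounded by a single circle. Since $E$ is not collared, we may assume that no region between two consecutive circles is a compact annulus. In each such region take a regular neighborhood of the two circles and of an arc joining them. It is a pair of pants whose third border circle bounds no disk in $\Sigma$, and hence is essential.

The union $Z_E$ of these pants is closed and tends to $E$. We identify it with $\SS^1\times[1,\infty)$ minus open disks $D_n\subset\SS^1\times(n,n+1)$, whose positions within these annuli we may choose freely. Treating the distinct ends one after another, each in a sufficiently small neighborhood, we make the sets $Z_E$ pairwise disjoint and locally finite.

For the indices $j$ with $E_j=E$, choose disjoint open arcs $I_j\subset\SS^1$. In each choose two disjoint subarcs $I_j^-,I_j^+$, in this order. Place all the disks $D_n$ in the strips $I_j^+\times[1,\infty)$, infinitely many in each strip. Identify $P_j$ diffeomorphically with a closed smooth region in $I_j^-\times(j+1,\infty)$ whose interior contains a vertical ray $\sigma_j$. Let $\ell_j$ be its border, parametrized by the arclength of $P_j$.

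Inside $I_j\times(j+1,\infty)$, join $\ell_j(0)$ to one of the circles $\p D_n$ by a simple arc in $Z_E$ that otherwise misses $P_j$ and these circles. Let $\lambda_j$ be the union of this arc and that circle. The sets $P_j\cup\lambda_j$ are disjoint and locally finite. Put $\Sigma'=\Sigma\setminus\bigcup_j\inte P_j$.

We claim that
\begin{equation}\label{e:two}
\text{no closed subset $Q\cong\RR\times[0,\infty)$ of $\Sigma$ contains two of the $P_j$.}
\end{equation}
Suppose that $Q$ contains $P_i$ and $P_j$. As $Q$ has one end, $E_i=E_j=E$. Join tails of $\sigma_i$ and $\sigma_j$ by an arc to form a properly embedded copy of $\RR$ in $\inte Q$. It is the frontier of an open disk $\Delta\subset Q$. Far out, the two rays cut $Z_E$ into two connected sectors that miss this frontier. One of them meets $\Delta$ and so lies in $\Delta$. But each sector contains essential circles $\p D_n$, from $I_i^+$ or from $I_j^+$. This contradiction proves \eqref{e:two}.

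\smallskip
\emph{Step 2: coordinates near $\ell_j$.}
Extend the metrics of the $P_j$ to a Riemannian metric $h$ on $\Sigma$. The curve $\ell_j$ minimizes length in $P_j$. Here, as everywhere in this theorem, a \emph{Riemannian} straight halfplane is understood to have geodesic border, as do the halfplanes of Theorems \ref{t:PRT} and \ref{t:riem}.

The geodesic $\ell_j$ has no conjugate points. Otherwise $-d^2/dt^2-K$ would have a negative first Dirichlet eigenvalue on some interval, and its positive eigenfunction would give a shortening variation into $P_j$. Hence the Jacobi equation $y''+Ky=0$ has a positive solution on $\RR$ \cite[Chapter XI, Section 6]{Ha}.

Realize this solution as the variation field of the unit speed geodesics normal to a suitable curve through $\ell_j(0)$. The variation is a local diffeomorphism along the properly embedded curve $\ell_j$, so it gives coordinates $(t,s)$ on a neighborhood of $\ell_j$. By the Gauss lemma, in these coordinates
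$$
h=dt^2+G^2ds^2,\qquad \ell_j(t)=(t,0),\qquad P_j=\{s\le0\}.
$$
Now multiply $h$ by a smooth function equal to $1$ on $\bigcup_jP_j$ and greater than $1$ elsewhere. Then $h-dt^2$ is positive definite where $s>0$. After adjusting $\lambda_j$ and shrinking the neighborhood, we may assume that $\lambda_j$ meets it exactly in $\{t=0,\ s\ge0\}$.

\smallskip
\emph{Step 3: the metric.}
Let $\chi_j$ be a cutoff function supported in this neighborhood and equal to $1$ near $\ell_j$. On $\Sigma'$, the function $v_j=\chi_jt$ is smooth and vanishes on $\lambda_j$, and $|v_j|$ is smooth off $\lambda_j$. It is proper on a thin closed neighborhood of $\ell_j\cup\lambda_j$. Take these neighborhoods disjoint and locally finite, and patch the functions $j+|v_j|$ with a smooth positive proper function by a partition of unity. We obtain a proper function $u:\Sigma'\to[0,\infty)$, smooth off $\bigcup_j\lambda_j$, such that
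$$
u=j+|v_j|\quad\text{near }\ell_j\cup\lambda_j .
$$
The tensor $q=du^2$ extends smoothly across $\lambda_j$ as $dv_j^2$. It has rank at most one.

Define $g=h$ on the $P_j$, and
$$
g=\psi h+(1-\psi)(q+\eta h)\quad\text{on }\Sigma'.
$$
Here $\psi$ is a cutoff function equal to $1$ near $\bigcup_j\ell_j$ and supported in the parts of the coordinate neighborhoods where $q=dt^2$, and $\eta:\Sigma'\to(0,1]$ is smooth. Since $g\le q+h$, the support of $\psi$ has $g$-area less than $\e/2$ if it is thin enough. Since $q$ has rank at most one, the rest of $\Sigma'$ has area less than $\e/2$ if $\eta$ is small enough. Moreover,
\begin{equation}\label{e:strict}
g-q\ \text{ is positive definite on }\inte\Sigma'.
\end{equation}
Extend $u$ to $P_j$ as $j+d_{P_j}(\ell_j(0),\cdot)$. The two definitions agree on $\ell_j$, because $\ell_j$ is a line in $P_j$. The extended function is proper and $1$-Lipschitz for $g$. Hence $g$ is complete.

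\smallskip
\emph{Step 4: $P_j$ is straight in $(\Sigma,g)$.}
Let $P$ be a lift of $P_j$ to the universal cover, with border $\ell$. Follow the arc of $\lambda_j$ and then wind forever around its essential circle. This path lifts to a proper simple ray starting at $\ell(0)$, on which $u\circ\pi=j$. The ray divides the complement of $P$ into two regions, adjacent to $\ell((0,\infty))$ and to $\ell((-\infty,0))$.

Let $F$ be $u\circ\pi-j$ on the closure of the first region, $j-u\circ\pi$ on the closure of the second, and the Busemann function of Lemma \ref{l:area} on $P$. These definitions agree on the overlaps. So $F$ is $1$-Lipschitz, and $F(\ell(t))=t$. Therefore $\ell$ is a line.

\smallskip
\emph{Step 5: the $P_j$ are the canonical halfplanes.}
By the proof of Theorem \ref{t:riem}, each $P_j$ lies in a canonical halfplane. Each canonical halfplane $Q$ has infinite area, so it meets, and therefore contains, some $P_j$. By \eqref{e:two} it meets no other. Thus $Q\setminus P_j\subset\inte\Sigma'$.

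Suppose that $Q\ne P_j$. Lift $Q$ to $\tilde Q\supset P$, with border line $\ell'$. By (R), $\ell$ and $\ell'$ are disjoint. Put $\delta(t)=\min\{1,d(\ell(t),\ell')\}$. The set $B(\ell(t),\delta(t))\setminus P$ lies in $\tilde Q\setminus P$, and has area at least $\delta(t)^2$ by Lemma \ref{l:area}(1). Since $\tilde Q\setminus P$ has finite area, $\delta(t)\to0$ as $|t|\to\infty$.

Let $\ell'(a(t))$ be a point of $\ell'$ nearest to $\ell(t)$. As $t\to\infty$ we have $|a(\pm t)|=t+O(1)$, and
$$
|a(t)-a(-t)|=2t+o(1),\qquad F(\ell'(a(t)))-F(\ell'(a(-t)))=2t+o(1).
$$
So the intervals with endpoints $a(\pm t)$ exhaust $\RR$, and the $1$-Lipschitz function $F\circ\ell'$ has constant slope $\pm1$. This contradicts \eqref{e:strict}, because $dF^2=\pi^*q$ outside $P$. Hence $Q=P_j$.
\end{proof}

\begin{corollary}\label{c:sharp}
For every surface $\Sigma$ with infinitely generated fundamental group and every integer $N\ge0$, there is a complete Riemannian metric on $\Sigma$ with exactly $N$ canonical halfplanes and
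$$
\lim_{r\to\infty}\frac{\Area B(p,r)}{r^2}=N .
$$
\end{corollary}

\begin{proof}
We first build an extremal halfplane. Put $s=y-\sqrt{1+x^2}$ and $P=\{(x,y)\in\RR^2:s\ge0\}$. Consider the metrics
$$
h_0=dx^2+dy^2,\qquad h_1=dx^2+(1+x^2)\,ds^2 .
$$
Since $dy=ds+x(1+x^2)^{-1/2}dx$, the forms $dx$ and $dy$ have norm $1$ in both metrics. Give $P$ the metric $\psi h_1+(1-\psi)h_0$, where $\psi$ is a cutoff function equal to $1$ near the border, whose support has finite $(h_0+h_1)$-area.

Both $x$ and $y$ are $1$-Lipschitz for this metric, and $y$ is proper, so $P$ is complete. By the form of $h_1$, the border is a geodesic with arclength parameter $x$, and so it is a line. The ball of radius $r$ about $(0,1)$ lies in the triangle $\{|x|\le y\le r+1\}$. Its area is therefore at most $(r+1)^2+O(1)$.

The surface $\Sigma$ has a noncollared end. Otherwise all its ends would be isolated, hence finite in number, and $\Sigma$ would be of finite type. Apply Theorem \ref{t:real} to $N$ copies of $P$. The function $u$ of its proof is $1$-Lipschitz, so $B(p,r)\subset\{u<u(p)+r\}$, and
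$$
\Area B(p,r)\le\e+\sum_{j=1}^N\Area B_{P_j}\big(\ell_j(0),r+u(p)\big)\le Nr^2+O(r).
$$
Theorem \ref{t:area} gives the matching lower bound.
\end{proof}

\begin{thebibliography}{ALPSS}

\bibitem[ALPSS]{ALPSS} Alessandrini, D., Liu, L., Papadopoulos, A., Su, W., Sun, Z., On Fenchel--Nielsen coordinates on Teichm\"uller spaces of surfaces of infinite type, {\it Ann. Acad. Sci. Fenn. Math.} {\bf 36} (2011), 621--659.

\bibitem[AR]{AR} \'Alvarez, V., Rodr\'{\i}guez, J. M., Structure theorems for Riemann and topological surfaces, {\it J. London Math. Soc.} {\bf 69} (2004), 153--168.

\bibitem[BK]{BK} Baik, H., Kim, K., Characterization of Fuchsian groups as laminar groups \& the structure theorem of hyperbolic 2-orbifolds, arXiv:2110.06481.

\bibitem[Ba]{Ba} Basmajian, A., Hyperbolic structures for surfaces of infinite type, {\it Trans. Amer. Math. Soc.} {\bf 336} (1993), 421--444.

\bibitem[BS]{BS} Basmajian, A., \v{S}ari\'c, D., Geodesically complete hyperbolic structures, {\it Math. Proc. Cambridge Philos. Soc.} {\bf 166} (2019), 219--242.

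\bibitem[Be]{Be} Besicovitch, A. S., On two problems of Loewner, {\it J. London Math. Soc.} {\bf 27} (1952), 141--144.

\bibitem[BBI]{BBI} Burago, D., Burago, Y., Ivanov, S., {\it A Course in Metric Geometry.} American Mathematical Society, Providence, 2001.

\bibitem[Ep]{Ep} Epstein, D. B. A., Curves on 2-manifolds and isotopies, {\it Acta Math.} {\bf 115} (1966), 83--107.

\bibitem[FHS]{FHS} Freedman, M., Hass, J., Scott, P., Closed geodesics on surfaces, {\it Bull. London Math. Soc.} {\bf 14} (1982), 385--391.

\bibitem[Ha]{Ha} Hartman, P., {\it Ordinary Differential Equations.} Wiley, New York, 1964.

\bibitem[He]{He} Hedlund, G. A., Geodesics on a two-dimensional Riemannian manifold with periodic coefficients, {\it Ann. of Math.} {\bf 33} (1932), 719--739.

\bibitem[Ho]{Ho} Hopf, H., \"Uber die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege, {\it Comment. Math. Helv.} {\bf 9} (1937), 303--319.

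\bibitem[Mo]{Mo} Morse, M., A fundamental class of geodesics on any closed surface of genus greater than one, {\it Trans. Amer. Math. Soc.} {\bf 26} (1924), 25--60.

\bibitem[PRT]{PRT} Portilla, A., Rodr\'{\i}guez, J. M., Tour\'{\i}s, E., Structure theorem for Riemannian surfaces with arbitrary curvature, {\it Math. Z.} {\bf 271} (2012), 45--62. Numbering refers to arXiv:0806.0090.

\end{thebibliography}
\end{document}
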